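\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\alg}{\operatorname{alg}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Automorphic orbits and representations]{Automorphic orbits and the representation theory of free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 16S10, 16W20, 16R30, 47B49}
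\thanks{{\it Key words and phrases:} free associative algebra, automorphic orbit, coordinate, local automorphism, nest representation, generic matrices.}

\begin{abstract}
We solve the automorphic orbit problem for free associative algebras of finite rank in characteristic zero: an endomorphism of $K\langle x_1,\dots,x_n\rangle$ that maps the orbit of one non-constant element into itself is an automorphism. In particular, an endomorphism that sends coordinates to coordinates is an automorphism. The proof works with finite dimensional representations. As an application we show that every linear local automorphism of a free algebra is an automorphism.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%

A theorem of Donghi Lee \cite{Lee} says that an endomorphism of a finitely generated free group is an automorphism as soon as it maps the automorphic orbit of one non-trivial element into itself. This answered a question of Shpilrain \cite{Shp}. The same question for other free objects is known as the \textit{automorphic orbit problem}; see \cite{MSY}. Its basic case concerns the orbit of a free generator, whose members are called \textit{coordinates} or primitive elements.

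For free Lie algebras the problem was solved by Mikhalev and Yu \cite{MY}. For polynomial algebras the case of coordinates was raised by van den Essen and Shpilrain \cite{ES}, and Jelonek \cite{Jel} settled it over algebraically closed fields of characteristic zero. For the free associative algebra $\A=K\langle x_1,\dots,x_n\rangle$, the closest earlier result is due to Gong and Yu \cite{GY}. They solved the problem for $n=2$ and $\operatorname{char}K=0$, using degree estimates for two-generated subalgebras. To the best of our knowledge the problem has remained open for every $n\geq3$, even for coordinates. One obstacle is that no description of $\Aut(\A)$ is available in these ranks.

Our main result, Theorem \ref{main}, solves the problem for all $n\geq3$ over any field of characteristic zero. In fact a weaker hypothesis suffices. Let $p\in\A\setminus K$, let $E$ be the group generated by the elementary automorphisms, and assume that an endomorphism $\phi$ maps $E\cdot p$ into $\Aut(\A)\cdot p$. Then $\phi$ is an automorphism.

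An endomorphism as above agrees, at each point of an orbit, with an automorphism that depends on the point. It is therefore a local map in the spirit of Kadison \cite{Kad} and of Larson and Sourour \cite{LS}. In testing it on finite dimensional representations we follow the work of Katsoulis \cite{Kat} on local derivations and local multipliers of tensor algebras. There a local map is tested against a separating family of finite dimensional representations. Once it is seen to respect their kernels, it descends to finite dimensional quotients, where the question can be answered. The free algebra is the algebraic tensor algebra of the graph with one vertex and $n$ loops, and we test $\phi$ against its irreducible representations and its two-step nest representations. A similar descent, for an auxiliary derivation, occurs in Lemma \ref{covectors}, and the return to $\A$ is provided by the free Grothendieck theorem of Augat \cite{Aug}. For a different passage from matrix points to a global statement, see the recent work of Shamovich \cite{Sha} on quasi-inner automorphisms.

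Unlike the maps in \cite{Kat}, an endomorphism moves the representations, so we have to control where it sends them. We use two invariants of the orbit of $p$, computed on $n$-tuples of $k\times k$ matrices: the critical values of the functions $\tr p^j$, and the number of irreducible factors of $\det(\lambda-p)$. If $\phi$ is not an automorphism, then it is singular along a hypersurface. If that hypersurface is sent to irreducible representations, we create a new critical value (Proposition \ref{critical}). Otherwise we create a new irreducible factor (Proposition \ref{factor}).

The second result of the paper, Theorem \ref{local}, dispenses with multiplicativity. It states that a linear map of $\A$ which sends every element into its own automorphic orbit is an automorphism. Surjectivity is not assumed. Our methods do not cover positive characteristic, on which we comment in the last section.

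%%%%%%%%%%%%%%%%
\section{Recalling the general theory}
%%%%%%%%%%%%%%%%

Here we fix notation and collect the known results that we need. Throughout, $K$ is a field of characteristic zero, $F$ is its algebraic closure and $\A=K\langle x_1,\dots,x_n\rangle$. Homomorphisms are unital and $K$-linear. Unless stated otherwise, $n\geq3$.

We identify the $k$-dimensional representations of $\A$ over $F$ with the points of $\R_k=M_k(F)^n$, and give $\R_k$ the Zariski topology. For an endomorphism $\psi$ of $\A$ or of $F\otimes\A$, write $\psi_i=\psi(x_i)$ and $X^{\psi}=(\psi_1(X),\dots,\psi_n(X))$. Then
\[
a(X^\psi)=\psi(a)(X),\qquad (X^{\psi})^{\chi}=X^{\psi\chi}.
\]
In particular an automorphism of $\A$ induces an automorphism of the affine space $\R_k$. For $X,H\in\R_k$, the two-step nest representation
\[
a\longmapsto a\begin{pmatrix}X&H\\0&X\end{pmatrix}=\begin{pmatrix}a(X)&da_X(H)\\0&a(X)\end{pmatrix}
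\]
defines a derivation $a\mapsto da_X(H)$. The differential of $X\mapsto X^\phi$ is $d\phi_X=(d(\phi_i)_X)_{i=1}^n$. We say that $\phi$ is \textit{singular} at $X$ if $\det d\phi_X=0$. If $\alpha$ is an automorphism, then $\phi$ and $\phi\alpha$ are singular at the same points, and $X^\phi$ and $X^{\phi\alpha}$ have the same invariant subspaces.

We use two classical facts \cite{Row}. First, $M_k(F)$ satisfies the standard identity $s_{2k}$ and no identity of smaller degree (Amitsur--Levitzki). Second, the algebra of generic $k\times k$ matrices is a domain whose central localization is a division algebra of degree $k$ (Amitsur). These have the following consequence.

\begin{lemma}\label{nonconstant}
Let $a\in\A$. Assume that $1\leq\deg a\leq k$, or that $a$ takes a non-scalar value on $\R_k$. Then $\det(\lambda-a(X))$ is a non-zero polynomial in $X\in\R_k$ for every $\lambda\in F$, and $\tr a(X)^j$ is non-constant for some $j\geq1$.
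\end{lemma}

\begin{proof}
The element $\lambda-a$ is non-zero, hence invertible, in the generic division algebra. If all the traces were constant, then so would be the characteristic polynomial of $a(X)$, and any of its roots would contradict the first assertion.
\end{proof}

\begin{lemma}\label{generic}
Let $f,g\in\A$ and $k\geq2$. Then one of the following holds.
\begin{itemize}
\item[(i)] $f(X)$ and $g(X)$ generate $M_k(F)$ for all $X$ in a dense open subset of $\R_k$.
\item[(ii)] There is a divisor $t<k$ of $k$ such that, for every $X\in\R_k$, the matrices $f(X)$ and $g(X)$ have common invariant subspaces of dimensions $t,2t,\dots,k$. If $t=1$, they commute.
\end{itemize}
\end{lemma}

\begin{proof}
Evaluate $f$ and $g$ at the generic tuple. Together with the centre $C$ of the generic division algebra, they generate a division subalgebra $D$. Over an algebraically closed extension of $C$, the algebra $D$ becomes a product of matrix algebras of the same size $t$. So the generic pair acts as a direct sum of irreducible pairs of size $t$. If $t=k$ we get (i). Otherwise we get (ii), since its assertions are closed conditions that hold at the generic point.
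\end{proof}

The next result is a form of the Jacobian criterion for free algebras, which goes back to Dicks and Lewin \cite{DL} and Schofield \cite{Sch}. In this form it is due to Pascoe \cite{Pas} and Augat \cite{Aug} when $K=\mathbb{C}$.

\begin{theorem}\label{jacobian}
If an endomorphism $\phi$ of $\A$ is not singular at any point of any $\R_k$, then it is an automorphism.
\end{theorem}

\begin{proof}
Each $\det d\phi_X$ is a non-zero constant. The map $\phi$ is defined over a finitely generated subfield of $K$, which embeds in $\mathbb{C}$, and bijectivity is unaffected by extension of scalars. So we may assume that $K=\mathbb{C}$. For $X,X'\in\R_k$ we have
\[
d\phi_{X\oplus X'}\begin{pmatrix}0&X-X'\\0&0\end{pmatrix}=\begin{pmatrix}0&X^\phi-X'^{\phi}\\0&0\end{pmatrix}.
\]
Hence $X\mapsto X^\phi$ is injective on every $\R_k$. The main theorem of \cite{Aug} states that a free polynomial map with this property has a free polynomial inverse.
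\end{proof}

The following examples show the two kinds of singularity that we must exclude.

\begin{example}\label{fold}
The endomorphism $\phi=(x_1^2,x_2,\dots,x_n)$ is singular at $X$ whenever two eigenvalues of $X_1$ add up to zero. For most such $X$ the representation $X^\phi$ is irreducible.
\end{example}

\begin{example}\label{blowdown}
The endomorphism $\phi=(x_1,x_2x_1,\dots,x_nx_1)$ is singular exactly when $\det X_1=0$. At each such point $X^\phi$ vanishes on $\ker X_1$. Thus the whole singular hypersurface is sent to representations with a common composition factor.
\end{example}

%%%%%%%%%%%%%%%%
\section{Elementary automorphisms, irreducible representations and derivations}
%%%%%%%%%%%%%%%%

Let $\B_i\subseteq\A$ be the subalgebra generated by the $x_j$ with $j\neq i$. An \textit{elementary automorphism} sends one $x_i$ to $x_i+q$, with $q\in\B_i$, and fixes the other generators. It acts on $\R_k$ by adding $q(X)$ to $X_i$.

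Given subspaces $V_i\subseteq\B_i$, let $G$ be the group generated by the elementary automorphisms with $q\in V_i$. Let $G_F$ be defined in the same way from the spaces $F\otimes V_i$. We need three such groups.
\begin{itemize}
\item $E$, for which $V_i=\B_i$. It contains $\mathrm{SL}_n(K)$.
\item $E'$, for which $V_1=0$ and $V_i=\B_i$ for $i\geq2$. It fixes $x_1$.
\item $E^{(k)}$, $k\geq2$, for which $V_i$ is the ideal of $\B_i$ generated by the values of $s_{2k-2}$ on $\B_i$. The group $E^{(k)}_F$ fixes every tuple of size less than $k$, and every direct sum of such tuples.
\end{itemize}

A \textit{family} in $G_F$ is a finite product of generators in which each $q$ runs independently through $F\otimes V$, for some finite dimensional subspace $V$ of the relevant $V_i$. A condition on elements of $G_F$ is \textit{open} if, in every family, it holds on an open set of parameters.

\begin{lemma}\label{open}
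If each of finitely many open conditions holds for some element of $G_F$, then they all hold for a single element of $G$.
\end{lemma}

\begin{proof}
Every element of $G_F$ lies in a family, and every family contains the identity. Hence the product of finitely many families contains each of them. Its parameter space is an affine space, which is irreducible and in which the $K$-points are dense.
\end{proof}

Since $K$ need not be algebraically closed, we also work over finite extensions $L\subseteq F$ of $K$.

\begin{lemma}\label{generate}
Let $k\geq2$.
\begin{itemize}
\item[(i)] If a $K$-subalgebra $R$ spans $M_k(L)$ over $L$ and contains a matrix whose trace generates $L$ over $K$, then $R=M_k(L)$.
\item[(ii)] If $S,S'\in M_k(L)$ are non-scalar, then there is $W\in M_k(L)$ such that both pairs $(S,W)$ and $(S',W)$ generate $M_k(L)$ over $K$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The radical of $R$ spans a nilpotent ideal, so it is zero. The centre of $R$ is a subfield $L_0$ of $L$. Hence $R$ is central simple over $L_0$ and $R\otimes_{L_0}L\cong M_k(L)$. The traces of elements of $R$ are then reduced traces, which lie in $L_0$. So $L_0=L$.

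(ii) In a generic basis all off-diagonal entries of $S$ are non-zero. Then $S$ and a diagonal matrix with distinct entries generate $M_k(F)$. So the $W$ that generate $M_k(F)$ together with $S$ form a dense open set, and likewise for $S'$. Choose $W\in M_k(L)$ in both sets, add a scalar so that $\tr W$ generates $L$, and apply (i).
\end{proof}

The next argument is modelled on Gilman's treatment of redundant generating tuples of groups \cite{Gil}. For matrix tuples, related transitivity results were obtained by Reichstein \cite{Rei}.

\begin{lemma}\label{transitive}
Let $k\geq2$ and $X,Z\in M_k(L)^n$. Assume that each of the pairs $(X_1,X_2)$ and $(Z_1,Z_2)$ generates $M_k(L)$ over $K$. Then $Z=X^\alpha$ for some $\alpha\in E^{(k)}$. The same holds with $K$, $L$, $E^{(k)}$ replaced by $F$, $F$, $E^{(k)}_F$.
\end{lemma}

\begin{proof}
Suppose that the entries of a tuple other than the $i$-th generate $M_k(L)$ over $K$. Then $V_i$ is mapped onto an ideal of $M_k(L)$. This ideal is non-zero, because $s_{2k-2}$ is not an identity of $M_k(L)$. So the $i$-th entry can be replaced by any matrix.

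Choose $W$ as in Lemma \ref{generate}(ii) for $X_1$ and $Z_2$. Replace $X_3$ by $W$, then $X_2$ by $Z_2$, then $X_1$ by $Z_1$, and finally the remaining entries by $Z_3,\dots,Z_n$. The last statement is the case $K=F$.
\end{proof}

We now move covectors. Identify $Y\in M_k(L)^n$ with the functional $H\mapsto\sum_i\tr(Y_iH_i)$. For $Z\in M_k(L)^n$ put
\[
\N_Z=\Big\{Y\in M_k(L)^n \;\Big|\; \sum_i[Z_i,Y_i]=0\Big\}.
\]
This is the annihilator of the tangent space $\{([T,Z_i])_i \mid T\in M_k(L)\}$ of the similarity orbit of $Z$. Since $X\mapsto X^\psi$ commutes with similarities, $d\psi_Z$ maps this tangent space onto the corresponding one at $Z^\psi$.

\begin{definition}
A tuple $Z\in M_k(L)^n$, $k\geq2$, is \textit{regular} if any two of its entries generate $M_k(L)$ over $K$, and the $2k-2$ matrices $[Z_1^j,Z_2]$, $[Z_3^j,Z_2]$, $1\leq j<k$, are linearly independent over $L$.
\end{definition}

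The regular tuples are dense in $\R_k$. Indeed, linear independence is an open condition. It holds when $Z_1$ and $Z_3$ are the two shift matrices and $Z_2$ is diagonal with distinct entries. Generation over $F$ is also open and non-empty. Finally, the tuples over $L$ in which the trace of each entry generates $L$ are dense, and Lemma \ref{generate}(i) applies to them.

\begin{lemma}\label{covectors}
Let $Z$ be regular and let $Y,Y'\in\N_Z$ be non-zero. Then there is $\alpha\in E$ with $Z^\alpha=Z$ and $Y\circ d\alpha_Z=Y'$.
\end{lemma}

\begin{proof}
Write $Y\sim Y'$ when such an $\alpha$ exists. This is an equivalence relation.

\smallskip
\noindent\textbf{Claim:} \textit{If $Y,Y'\in\N_Z$ and $Y_i=Y_i'\neq0$ for some $i$, then $Y\sim Y'$.}
\smallskip

Evaluation at $Z$ maps $\B_i$ onto $M_k(L)$. Let $I$ be its kernel. For $q\in I$, the automorphism $x_i\mapsto x_i+q$ fixes $Z$ and changes $Y$ by the functional $\theta_q(H)=\tr(Y_i\,dq_Z(H))$. For $a,b\in\B_i$ we have
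\[
d(aqb)_Z(H)=a(Z)\,dq_Z(H)\,b(Z).
\]
Hence the $\theta_q$ form an $L$-subspace $\Theta$.

Suppose that $H\in M_k(L)^n$ is annihilated by $\Theta$. Since $Y_i\neq0$, the same identity gives $dq_Z(H)=0$ for all $q\in I$. So the derivation $a\mapsto da_Z(H)$ descends to a $K$-derivation of $\B_i/I=M_k(L)$. This algebra is separable over $K$, so the derivation is inner. Thus there is $T$ with $H_j=[T,Z_j]$ for all $j\neq i$. As $Y'-Y$ lies in $\N_Z$ and has $i$-th entry zero, it annihilates $H$. By duality $Y'-Y\in\Theta$, and the Claim follows.

\smallskip
Adding the identity matrix to one entry preserves $\N_Z$. By the Claim we may therefore assume that $Y_1\neq0$ and $Y_3'\neq0$. We look for $u\neq0$, $w$ and $w'$ such that
\[
(Y_1,u,w,0,\dots,0)\in\N_Z,\qquad (w',u,Y_3',0,\dots,0)\in\N_Z.
\]
By regularity $Z_1$ and $Z_3$ have minimal polynomials of degree $k$. So the range of $[Z_3,\cdot\,]$ is the annihilator, under the trace form, of the powers of $Z_3$, and similarly for $Z_1$. Hence $w$ and $w'$ exist provided that, for $1\leq j<k$,
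\[
\tr([Z_3^j,Z_2]u)=-\tr(Z_3^j[Z_1,Y_1]),\qquad \tr([Z_1^j,Z_2]u)=-\tr(Z_1^j[Z_3,Y'_3]).
\]
These are $2k-2<k^2$ independent linear equations in $u$, so they have a non-zero solution. Applying the Claim with $i=1,2,3$ in turn gives $Y\sim Y'$.
\end{proof}

Lemma \ref{transitive} requires two entries that already generate. For a suitable open set of irreducible tuples this can be arranged.

\begin{definition}
For $r\leq k$, let $\Omega_{k,r}$ be the set of $X\in\R_k$ such that $X_1$ has $r$ algebraically simple eigenvalues whose spectral idempotents $e_1,\dots,e_r$ satisfy $e_iX_2e_j\neq0$ for all $i\neq j$.
\end{definition}

This set is open. Indeed, it is the image of an open subset of the variety of tuples with $r$ marked simple eigenvalues of $X_1$, and that variety is \'etale over $\R_k$.

If $X\in\Omega_{k,r}$, then a subspace invariant under $X_1$ and $X_2$ either contains the ranges of all the $e_j$ or is annihilated by all of them. Therefore
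\begin{equation}\label{gap}
\text{such a subspace has dimension at most $k-r$ or at least $r$.}
\end{equation}

\begin{lemma}\label{twogen}
Let $r>k-r$ and let $X\in\Omega_{k,r}$ be irreducible. Then there is $\alpha\in E'$ such that the first two entries of $X^\alpha$ generate $M_k(F)$.
\end{lemma}

\begin{proof}
Let $v_j$ span the range of $e_j$ and put $Q=1-\sum_je_j$. These idempotents are polynomials in $X_1$. Consider the tuples $Y$ in the $E'_F$-orbit of $X$ that satisfy $e_iY_2e_j\neq0$ for $i\neq j$. They are irreducible and have $Y_1=X_1$. For each of them the space $U(Y)=\alg(Y_1,Y_2)v_j$ does not depend on $j$. Choose $Y$ so that $U=U(Y)$ has maximal dimension. We show that $U=F^k$.

For $T\subseteq\{1,\dots,r\}$, let $U_T$ be the smallest subspace that is invariant under $Y_1$ and $Y_2Q$ and contains $v_1,\dots,v_r$ and the $Y_2v_i$, $i\in T$. Then $U_{\{1,\dots,r\}}=U$ and $\dim U_{\emptyset}\geq r$. Adding one index at a time, we find $T$ with $|T|\leq k-r$ and $U_T=U$. Fix $j\notin T$.

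Let $b\in\alg(Y_1,Y_3,\dots,Y_n)$. Replace $Y_2$ by $Y_2+t\,be_j$, with $t\neq0$ generic, and call the result $Y'$. This is again one of the tuples under consideration. The operator $Y_2Q$ and the vectors $Y_2v_i$, $i\in T$, are unchanged, so $U(Y')\supseteq U_T=U$. By maximality $U(Y')=U$, and so $t\,bv_j=Y_2'v_j-Y_2v_j\in U$. Thus
\begin{equation}\label{spare}
\alg(Y_1,Y_3,\dots,Y_n)v_j\subseteq U.
\end{equation}
This holds, with the same $j$, for every tuple in the orbit whose first two entries are $Y_1$ and $Y_2$.

Now let $i\geq3$ and $u\in U$. By \eqref{spare} there is $c\in\alg(Y_1,Y_2)$ with $cv_j=u-Y_iv_j$. Replace $Y_i$ by $\tilde Y_i=Y_i+ce_j$, so that $\tilde Y_iv_j=u$. Applying \eqref{spare} to the new tuple gives $\tilde Y_iu=\tilde Y_i^2v_j\in U$. Since $ce_ju\in U$, we get $Y_iu\in U$. So $U$ is invariant under $Y$, and $U=F^k$.

We have found $Y$ in the orbit with $\alg(Y_1,Y_2)e_1=M_k(F)e_1$. The same argument for the transposed tuple gives a point of the orbit with $e_1\alg(Y_1,Y_2)=e_1M_k(F)$. Both conditions are open. By Lemma \ref{open} both hold for $Y=X^\alpha$ with one $\alpha\in E'$. Then $\alg(Y_1,Y_2)$ contains $M_k(F)e_1M_k(F)$, which spans $M_k(F)$.
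\end{proof}

%%%%%%%%%%%%%%%%
\section{Automorphic orbits}
%%%%%%%%%%%%%%%%

In this section we fix $p\in\A\setminus K$ and study endomorphisms $\phi$ of $\A$ that satisfy
\begin{equation}\label{star}
\phi(\alpha(p))\in\Aut(\A)\cdot p\quad\text{for all }\alpha\in E.
\end{equation}
If $\phi$ satisfies \eqref{star}, then so does $\phi\alpha$ for every $\alpha\in E$.

\begin{lemma}\label{noncomm}
If $\phi$ satisfies \eqref{star}, then $\phi(\A)$ is not commutative.
\end{lemma}

\begin{proof}
Suppose that it is. Since $\phi(p)\notin K$, we may assume that $\phi_1\notin K$. By Bergman's theorem \cite{Ber}, the centralizer of $\phi_1$ is a polynomial ring $K[h]$. So $\phi_i=\gamma_i(h)$ and $\phi\alpha(p)=u_\alpha(h)$ for one-variable polynomials $\gamma_i$ and $u_\alpha$. If $\phi\alpha(p)=\beta(p)$, then $p=u_\alpha(\beta^{-1}(h))$, and hence $1\leq\deg u_\alpha\leq\deg p$. In particular the abelianization $\bar p$ of $p$ has degree $d\geq1$.

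Choose $\alpha_2\in\mathrm{SL}_n(K)$ so that $x_2^d$ occurs in $\alpha_2(\bar p)$, and let $\alpha_1$ be $x_2\mapsto x_2+x_1^m$. For large $m$ we get $\deg u_{\alpha_1\alpha_2}=md\deg\gamma_1>\deg p$, a contradiction.
\end{proof}

We first exclude singularities like that of Example \ref{fold}. We use the following case of a theorem of Poonen \cite{Poo}. If a regular function $\tau$ on a scheme of finite type over $K$ takes infinitely many values on $F$-points, then there is a closed point whose residue field is generated over $K$ by the value of $\tau$. This is needed only when $K\neq F$.

\begin{proposition}\label{critical}
Let $\phi$ satisfy \eqref{star} and let $k\geq\max\{2,\deg p\}$. Let $S$ be the set of $X\in\R_k$ such that $\phi$ is singular at $X$ and $\phi_1(X),\phi_2(X)$ generate $M_k(F)$. Then each function $\tr\phi_1(X)^j$ takes only finitely many values on $S$.
\end{proposition}

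\begin{proof}
Suppose not. Apply Poonen's theorem to the variety of pairs $(X,Y)$ with $X\in S$, $Y\neq0$ and $Y\circ d\phi_X=0$. We obtain such a pair over a finite extension $L$ which is generated by $\tr\phi_1(X)^j$. By Lemma \ref{generate}(i), the first two entries of $X^\phi$ generate $M_k(L)$ over $K$. Also $Y\in\N_{X^\phi}$, because the range of $d\phi_X$ contains the tangent space of the similarity orbit of $X^\phi$.

By Lemma \ref{nonconstant}, some function $g(Z)=\tr p(Z)^m$ is non-constant on $\R_k$. In characteristic zero $g$ is constant on each component of its critical locus, so its set $\Sigma$ of critical values is finite. Choose a regular $Z\in M_k(L)^n$ with $g(Z)\notin\Sigma$. Then $dg_Z\neq0$, and $dg_Z\in\N_Z$ because $g$ is invariant under similarities.

Lemma \ref{transitive} gives $\alpha_1\in E$ with $X^{\phi\alpha_1}=Z$. Write $Y=Y_0\circ d(\alpha_1)_{X^\phi}$, where $0\neq Y_0\in\N_Z$. Lemma \ref{covectors} gives $\alpha_2\in E$ with $Z^{\alpha_2}=Z$ and $dg_Z\circ d(\alpha_2)_Z=Y_0$. Put $\alpha=\alpha_1\alpha_2$. By the chain rule, the function $W\mapsto g(W^{\phi\alpha})$ has differential $Y\circ d\phi_X=0$ at $X$, and its value there is $g(Z)$.

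By \eqref{star} we have $\phi\alpha(p)=\beta(p)$ for some automorphism $\beta$. So this function equals $W\mapsto g(W^\beta)$, whose set of critical values is $\Sigma$. This contradicts $g(Z)\notin\Sigma$.
\end{proof}

Next we show that if a hypersurface is sent to representations with small invariant subspaces, then the situation of Example \ref{blowdown} must occur. The dimension count is of the kind used by Schofield for general representations of quivers \cite{Sch2}. Hypersurfaces are taken to be irreducible.

\begin{lemma}\label{small}
Let $\phi$ be an endomorphism with $\phi(\A)\neq K$ and let $k_0\geq1$. There is $k_1$, depending only on $k_0$ and on $\phi\cdot\Aut(\A)$, with the following property for $k\geq k_1$.

Suppose that the set of $X\in\R_k$ for which $X^\phi$ has an invariant subspace of dimension or codimension in $[1,k_0]$ has codimension at most one. Then there are a hypersurface $\mathcal{H}\subseteq\R_k$ and a representation $U$ of dimension at most $k_0$ such that $X^\phi$ and $U$ have a common composition factor for every $X\in\mathcal{H}$.
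\end{lemma}

\begin{proof}
Both the hypothesis and the conclusion are unaffected when $\phi$ is replaced by $\phi\alpha$ for an automorphism $\alpha$. Transposing the matrices and reversing the words in the $\phi_i$ exchanges dimension and codimension. So it suffices to treat invariant subspaces of dimension in $[1,k_0]$.

Let $P_d$ be the space of polynomials of degree at most $d$ in $F\otimes\A$. Put $d=k_0\max_i\deg\phi_i$, $D=\dim P_d$ and $k_1=D^2+2$. For $X\in\R_k$ and $0\neq v\in F^k$ set
\[
\fk=\{c\in P_d\mid c(X)v=0\},\qquad a=\dim P_d/\fk,\qquad b=\dim P_{d-1}/(\fk\cap P_{d-1}).
\]
The map $\iota(c)=c(X)v$ embeds $P_d/\fk$ in $F^k$ and satisfies
\begin{equation}\label{system}
X_i\,\iota(c)=\iota(x_ic),\qquad c\in P_{d-1},\ 1\leq i\leq n.
\end{equation}
Given $\fk$ and $\iota$, these equations prescribe each $X_i$ on a subspace of dimension $b$. Hence the triples $(\fk,\iota,X)$ with given $a$ and $b$ form a set of dimension at most $D^2+ak+n(k^2-bk)$. If $a<nb$ and $k\geq k_1$, this is at most $nk^2-2$.

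By hypothesis, we can therefore choose $X$ and $v$ so that $a\geq nb$ and the $X^\phi$-invariant subspace $U$ generated by $v$ has dimension at most $k_0$. Fix the corresponding $\fk$. For $X'\in\R_k$, regard \eqref{system}, with $X'$ in place of $X$, as a linear system for an unknown linear map $\iota:P_d/\fk\to F^k$. It has $ak$ unknowns. Since $x_i(\fk\cap P_{d-1})\subseteq\fk$, it consists of $nbk$ equations.

If $a>nb$, the system has a non-zero solution for every $X'$. If $a=nb$, it has one on the zero set of a single determinant, and this set contains $X$. In either case there is a non-zero solution for all $X'$ in some hypersurface $\mathcal{H}$.

For such a solution put $v'=\iota(1)$. Then $\iota(c)=c(X')v'$ for all $c\in P_d$, so $v'\neq0$ and every element of $\fk$ annihilates $v'$. We have $\phi(P_{k_0})\subseteq P_d$ and $U=P_{k_0-1}(X^\phi)v$. Hence
\[
c(X^\phi)v\longmapsto c(X'^{\phi})v',\qquad c\in P_{k_0},
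\]
is a well defined non-zero module map from $U$ to the representation $X'^\phi$. The conclusion follows.
\end{proof}

To exclude this situation we count components of determinantal hypersurfaces. Their relation to factorization in $\A$ was studied by Helton, Klep and Vol\v{c}i\v{c} \cite{HKV}, although we do not need their results.

\begin{proposition}\label{factor}
Let $\phi$ satisfy \eqref{star} and let $k\geq\max\{3,2\deg p\}$. Assume that $\phi_1(X),\phi_2(X)$ generate $M_k(F)$ for some $X\in\R_k$. Let $U$ be a representation of dimension less than $k$. Then there is no hypersurface $\mathcal{H}\subseteq\R_k$ such that $X^\phi$ and $U$ have a common composition factor for every $X\in\mathcal{H}$.
\end{proposition}

\begin{proof}
Suppose that $\mathcal{H}$ exists, and let $\eta$ be its irreducible equation. Let $\Lambda$ be the set of eigenvalues of $p(U)$. Let $\Pi$ be the finite set of irreducible factors, up to scalars, of the non-zero polynomials $\det(\lambda-p(X))$, $\lambda\in\Lambda$, on $\R_k$. For $\pi\in\Pi$ and $\alpha\in E^{(k)}_F$ put
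\[
\pi_\alpha(X)=\pi(X^{\phi\alpha}).
\]

We select two points of $\R_k$. Choose $X'\notin\mathcal{H}$ such that $\phi_1(X'),\phi_2(X')$ generate $M_k(F)$. Choose $X''$ to be a direct sum of two tuples, each of size at least $\deg p$, such that $\phi(p)(X'')$ has no eigenvalue in $\Lambda$. This is possible by Lemma \ref{nonconstant}, since $\phi(p)\in\Aut(\A)\cdot p$. The group $E^{(k)}_F$ fixes $X''^{\phi}$, so $\pi_\alpha(X'')\neq0$ for all $\pi$ and $\alpha$.

\smallskip
\noindent\textbf{Claim:} \textit{There is $\alpha\in E^{(k)}$ such that no $\pi_\alpha$, $\pi\in\Pi$, has the form $c\eta^m$ with $c\in F$ and $m\geq0$.}
\smallskip

In a family the degree of $\pi_\alpha$ is bounded, and the polynomials $c\eta^m$ of bounded degree form a finite union of lines. So for each $\pi$ the condition is open, and by Lemma \ref{open} we may treat one $\pi$ at a time, with $\alpha\in E^{(k)}_F$.

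The pairs of matrices that do not generate $M_k(F)$ have codimension at least $\min_{0<j<k}j(k-j)\geq2$. So there is $Z$ with $\pi(Z)=0$ whose first two entries generate $M_k(F)$. By Lemma \ref{transitive} we have $X'^{\phi\alpha}=Z$ for some $\alpha\in E^{(k)}_F$. Then $\pi_\alpha(X')=0$, while $\eta(X')\neq0$ and $\pi_\alpha(X'')\neq0$. This proves the Claim.

\smallskip
Fix $\alpha$ as in the Claim. It fixes every composition factor of $U$. Hence $\phi\alpha(p)(X)=p(X^{\phi\alpha})$ has an eigenvalue in $\Lambda$ for every $X\in\mathcal{H}$. As $\mathcal{H}$ is irreducible, $\eta$ divides $\det(\lambda-\phi\alpha(p)(X))$ for some $\lambda\in\Lambda$.

Write $\det(\lambda-p(X))=c\,\pi^{1}\cdots\pi^{s}$ with $\pi^l\in\Pi$. Then
\[
\det(\lambda-\phi\alpha(p)(X))=c\,\pi^{1}_\alpha\cdots\pi^{s}_\alpha.
\]
Each $\pi^l_\alpha$ has an irreducible factor other than $\eta$, and $\eta$ divides the product. So the product has at least $s+1$ irreducible factors, counted with multiplicity. But $\phi\alpha(p)=\beta(p)$ for an automorphism $\beta$, which induces an automorphism of the ring of polynomials on $\R_k$. So the product has exactly $s$ irreducible factors, a contradiction.
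\end{proof}

\begin{theorem}\label{main}
Let $K$ be a field of characteristic zero, let $n\geq3$ and let $p\in\A=K\langle x_1,\dots,x_n\rangle$ be non-constant. If an endomorphism $\phi$ of $\A$ maps $E\cdot p$ into $\Aut(\A)\cdot p$, then $\phi$ is an automorphism.
\end{theorem}

\begin{proof}
By Theorem \ref{jacobian} it suffices to show that $\phi$ is nowhere singular. Suppose that it is singular at $X_0\in\R_{k_0}$, and let $k_1$ be as in Lemma \ref{small}. We will replace $\phi$ several times by $\phi\alpha$ with $\alpha\in E$. This does not affect \eqref{star}, the singular points or $k_1$.

By Lemma \ref{noncomm} we may assume that $[\phi_1,\phi_2]\neq0$. Choose a prime
\[
r>\max\{2k_0,\ k_1,\ 2\deg p,\ \deg[\phi_1,\phi_2]\}
\]
and put $k=k_0+r$. Since $r$ is prime and $[\phi_1,\phi_2]$ is not an identity of $M_r(F)$, Lemma \ref{generic} gives $N\in\R_r$ such that $\phi_1(N),\phi_2(N)$ generate $M_r(F)$.

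Choose $Z\in\R_r$ so that $Z_2$ has no zero entry and $Z_1$ is diagonal, with distinct entries that are not eigenvalues of $\phi_1(X_0)$. By Lemma \ref{transitive}, some $\alpha\in E^{(r)}_F$ satisfies $N^{\phi\alpha}=Z$. Since $k_0<r$,
\[
(X_0\oplus N)^{\phi\alpha}=X_0^\phi\oplus Z\in\Omega_{k,r}.
\]
By Lemma \ref{open}, after replacing $\phi$ we may assume that $(X_0\oplus N)^\phi\in\Omega_{k,r}$.

It follows that $\phi_1(X),\phi_2(X)$ generate $M_k(F)$ for generic $X\in\R_k$. Otherwise, by Lemma \ref{generic}, they would have at every point a common invariant subspace of dimension between $k/3$ and $k/2$. This contradicts \eqref{gap}, because $k_0<k/3$ and $r>k/2$.

The map $\phi$ is singular at every point of the irreducible set $X_0\oplus\R_r$. Let $\mathcal{S}$ be an irreducible component of the singular set in $\R_k$ that contains $X_0\oplus\R_r$. It has codimension at most one. The set
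\[
\mathcal{S}^\circ=\{X\in\mathcal{S}\mid X^\phi\in\Omega_{k,r}\}
\]
is open and dense in $\mathcal{S}$. We distinguish two cases.

Suppose first that $X^\phi$ is reducible for every $X\in\mathcal{S}^\circ$. By \eqref{gap}, each such $X^\phi$ has an invariant subspace of dimension or codimension in $[1,k_0]$. Then Lemma \ref{small} contradicts Proposition \ref{factor}.

Suppose next that $X^\phi$ is irreducible for some $X\in\mathcal{S}^\circ$. By Lemma \ref{twogen} we may replace $\phi$, without changing $\phi_1$, so that $\phi_1(X),\phi_2(X)$ generate $M_k(F)$. They then generate it on a dense open subset of $\mathcal{S}$. By Proposition \ref{critical}, every function $\tr\phi_1^j$ is constant on $\mathcal{S}$. Since $X_0\oplus\R_r\subseteq\mathcal{S}$, each of these functions is constant on $\R_r$. However, $\phi_1(N)$ has at least $r-k_0\geq2$ distinct eigenvalues, so this contradicts Lemma \ref{nonconstant}.
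\end{proof}

The case $n=2$ of the next statement is the theorem of Gong and Yu \cite{GY}, and the case $n=1$ follows by comparing degrees. So the automorphic orbit problem has a positive solution in all finite ranks.

\begin{corollary}\label{orbit}
Let $\operatorname{char}K=0$ and $n\geq1$. An endomorphism of $K\langle x_1,\dots,x_n\rangle$ that maps the automorphic orbit of a non-constant element into itself is an automorphism. In particular, an endomorphism that sends coordinates to coordinates is an automorphism.
\end{corollary}

%%%%%%%%%%%%%%%%
\section{Local automorphisms}
%%%%%%%%%%%%%%%%

In this section $n\geq2$. Following \cite{LS}, a linear map $T:\A\to\A$ is a \textit{local automorphism} if $T(a)\in\Aut(\A)\cdot a$ for every $a\in\A$. The following lemma reduces the study of such maps to Corollary \ref{orbit}.

\begin{lemma}\label{square}
Let $a,b\in\A$ with $b\notin K$. If $a+2\lambda b+\lambda^2$ is a square in $\A$ for every $\lambda\in K$, then $a=b^2$.
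\end{lemma}

\begin{proof}
The square roots have bounded degree. So $s^2=a+2\lambda b+\lambda^2$ is a finite system of polynomial equations in $\lambda$ and the coefficients of $s$. It is solvable for infinitely many values of $\lambda$. Hence, regarding $\lambda$ as an indeterminate, it is solvable over the algebraic closure of $F(\lambda)$, and so over the field of Puiseux series in $\lambda^{-1}$.

Since $F\otimes\A$ is a domain, the leading term of $s$ is $\pm\lambda$, and we may take the plus sign. Write $s=\lambda+b+w$, where all exponents of $\lambda$ in $w$ are less than $1$. Then
\begin{equation}\label{sq}
2\lambda w+bw+wb+w^2=a-b^2.
\end{equation}
If the leading exponent of $w$ were non-negative, the leading term of $2\lambda w$ could not cancel. So all exponents in $w$ are negative.

Suppose that $w\neq0$. Let $w'$ and $b'$ be the top homogeneous components of $w$ and $b$ in the variables $x_i$, of degrees $e\geq0$ and $c\geq1$. The component of degree $e+\max\{e,c\}$ on the left of \eqref{sq} is
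\[
w'^2,\qquad b'w'+w'b'+w'^2\qquad\text{or}\qquad b'w'+w'b',
\]
according as $e>c$, $e=c$ or $e<c$. Comparing leading monomials shows that $b'u+ub'\neq0$ for every non-zero $u\in F\otimes\A$. Taking for $u$ the leading coefficient of $w'$ in $\lambda$, we see that this component is non-zero in every case. It involves only negative powers of $\lambda$, whereas the right side of \eqref{sq} does not involve $\lambda$. So $w=0$ and $a=b^2$.
\end{proof}

\begin{theorem}\label{local}
If $\operatorname{char}K=0$ and $n\geq2$, then every local automorphism of $K\langle x_1,\dots,x_n\rangle$ is an automorphism.
\end{theorem}

\begin{proof}
Let $T$ be a local automorphism. Then $T(1)=1$. For $h\notin K$ we have $T(h)\notin K$, and
\[
T(h^2)+2\lambda T(h)+\lambda^2=T\big((h+\lambda)^2\big)
\]
is a square for every $\lambda\in K$. By Lemma \ref{square}, $T(h^2)=T(h)^2$. So $T$ is a Jordan homomorphism. By a theorem of Jacobson and Rickart \cite{JR}, a Jordan homomorphism into a ring without zero divisors is a homomorphism or an anti-homomorphism. In the first case Corollary \ref{orbit} applies.

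In the second case let $\rho$ be the anti-automorphism that reverses words. It permutes the coordinates, so $T\rho$ is an automorphism by Corollary \ref{orbit}. Then $\rho=(T\rho)^{-1}T$ is a local automorphism. Hence
\[
x_2x_1^2=\rho(x_1^2x_2)=\beta(x_1)^2\beta(x_2)
\]
for some automorphism $\beta$. The three factors on the right must have degree one. The leading monomial of $\beta(x_1)$ would then be both $x_2$ and $x_1$, which is absurd.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Concluding remarks and open problems}
%%%%%%%%%%%%%%%%

The assumption $n\geq3$ is essential to our method, since one entry of a tuple has to be changed while two others generate the matrix algebra. The main use of characteristic zero is in Proposition \ref{critical}. In characteristic $\ell>0$ a non-constant polynomial function can have infinitely many critical values, so another invariant would be needed. Over finite fields Lemma \ref{open} is also unavailable.

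\begin{problem}
Does Theorem \ref{main} hold over fields of positive characteristic?
\end{problem}

The elementary automorphisms used in the proof depend on $\phi$, and we have no bound on their degrees.

\begin{problem}
Given $p$ and $d$, is there a finite subset of $\Aut(\A)\cdot p$ such that every endomorphism of degree at most $d$ which maps this subset into $\Aut(\A)\cdot p$ is an automorphism?
\end{problem}

\end{document}
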